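\documentclass[12pt,reqno]{amsart}
\usepackage{amsfonts,amssymb,amsmath,mathtools}
\usepackage[margin=1in]{geometry}
\newcommand\N{\mathbb{N}}
\newcommand\C{\mathbb{C}}
\newcommand\R{\mathbb{R}}
\newcommand\Z{\mathbb{Z}}
\newcommand\T{\mathbb{T}}
\newcommand\hgt{\operatorname{ht}}
\newcommand\Res{\operatorname{Res}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}
\title[Meromorphic Jacobi forms of arbitrary matrix index]{Appell--Lerch decompositions of meromorphic Jacobi forms of arbitrary matrix index}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bringmann, Rolen, and Zwegers wrote every meromorphic Jacobi form of negative index in one elliptic variable as a finite combination of derivatives of Appell--Lerch sums. We prove such a decomposition in any number of variables and for every index matrix, whether definite, indefinite, or degenerate. The poles may have any order and may lie along any arrangement of hyperplanes with rational directions. This condition on the poles is also necessary. We further express all Fourier coefficients through convergent partial theta functions on polyhedra with rational normals.
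\end{abstract}
\maketitle

\section{Introduction and statement of results}

A holomorphic Jacobi form is a finite combination of theta functions. This \emph{theta decomposition} (see \cite{EZ}) uses only the elliptic transformation law, and it reduces the form to finitely many of its Fourier coefficients. For a form with poles, the Fourier coefficients depend on the contour of integration, and theta functions no longer suffice.

In one elliptic variable the right substitute is known. In positive index one adds Appell--Lerch sums attached to the poles, by work of Zwegers \cite{Zw}, Dabholkar, Murthy, and Zagier \cite{DMZ}, and Olivetto \cite{Ol}. Negative index was first studied for Kac--Wakimoto characters in \cite{BCR}. Bringmann, Rolen, and Zwegers \cite[Theorem 1.1]{BRZ} then showed that every form of negative index is a combination of derivatives of one Appell--Lerch sum, with the Laurent coefficients at the poles as coefficients. They also expressed the Fourier coefficients through partial theta functions.

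Characters of affine Lie algebras and Schur indices lead to the same question in several variables. Bringmann, Kaszian, Milas, and Zwegers \cite{BKMZ} treated a character of $\widehat{\mathfrak{sl}}_3$ of negative definite index. Bringmann, Kaszian, Milas, and Nazaroglu \cite{BKMN} treated further theta quotients in two variables, using one-variable decompositions. Contour integrals of index zero are evaluated in \cite{PP}, and generalized Appell functions are studied in \cite{CM}. We know of no general decomposition theorem in several variables, even for negative definite index. There are two obstacles: the polar divisors need not cross normally, and for indefinite index the residues grow in some directions and decay in others.

Here we prove a decomposition for every index. Fix $\tau$ in the upper half-plane, and write $e(x):=e^{2\pi ix}$ and $q^x:=e(x\tau)$. Let $B$ be any symmetric integral $r\times r$ matrix, $Q(x):=\frac12x\cdot Bx$, and $\rho,\varepsilon\in\R^r$. We consider meromorphic functions $\phi$ on $\C^r$ with
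\begin{equation}\label{ell}
\phi(z+\lambda\tau+\mu)=e(\varepsilon\cdot\lambda+\rho\cdot\mu-\lambda\cdot Bz)\,q^{-Q(\lambda)}\phi(z)\qquad(\lambda,\mu\in\Z^r).
\end{equation}
This is the elliptic law of a Jacobi form of index $B/2$. No modular law is assumed. Let $\vartheta(z):=\sum_{n\in\Z+1/2}q^{n^2/2}e(n(z+\frac12))$ be the Jacobi theta function. We say that $\phi$ has \emph{linear poles} if
\begin{equation}\label{lin}
\phi(z)\prod_{j=1}^N\vartheta(\alpha_j\cdot z-a_j)\quad\text{is entire}
\end{equation}
for some $\alpha_j\in\Z^r\setminus\{0\}$ and $a_j\in\C$. Repetitions are allowed. The condition is automatic for $r=1$, and it holds for the polar Jacobi forms of \cite{MvI}.

The zeros of the product in \eqref{lin} form an arrangement in $\T:=\C^r/\Z^r$. A \emph{stratum} is a connected component of an intersection of its members, $\T$ itself included. A stratum $X$ is a translate of the image of $V_X\otimes\C$ for a rational subspace $V_X\subset\R^r$. Let $R_X$ be the radical of $Q|_{V_X}$ and $\Lambda_X:=\Z^r\cap R_X^\perp$, where $\perp$ always refers to the dot product. For $\ell\in\rho+\Z^r$ put
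\[
[\ell]:=\ell+(\Z^r\cap V_X^\perp),\qquad f_\ell(x):=Q(x)+\ell\cdot x,\qquad \hgt(z):=\frac{\operatorname{Im}z}{\operatorname{Im}\tau}.
\]
We call $(X,[\ell])$ \emph{bounded} if $f_\ell$ is bounded below on $\hgt(X)$. This always holds if $X$ is a point, and it never holds if $Q$ takes a negative value on $V_X$. Let $\mathcal S$ be a set of representatives $(X,\nu)$ for the bounded pairs modulo
\begin{equation}\label{act}
(X,[\nu])\longmapsto(X+\lambda\tau,[\nu-B\lambda])\qquad(\lambda\in\Lambda_X).
\end{equation}

The remaining notation is made precise in Section \ref{Prelim}. To each $(X,\nu)\in\mathcal S$ we attach a point $u$ of $X$. The set $\mathcal B(X)$ consists of the no-broken-circuit bases $\sigma\subset\{1,\dots,N\}$ at $X$, and $\iota(\sigma)$ is the lattice index of $\sigma$. The numbers $D_{n}^{X,\nu,\sigma}$ are the Laurent coefficients, transversal to $X$, of the $\nu$-th Fourier coefficient of $\phi$ along $X$, and $\mathcal D_v^{n-1}$ is the matching transversal derivative. Our Appell--Lerch sums are
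\begin{equation}\label{F}
F_{X,\nu,\sigma}(z,v):=\sum_{\lambda\in\Lambda_X}e(\varepsilon\cdot\lambda-\lambda\cdot Bv)\,q^{-Q(\lambda)}\,
\frac{p_\lambda(z-v-\lambda\tau)}{\prod_{j\in\sigma}\bigl(e(\alpha_j\cdot(z-v-\lambda\tau))-1\bigr)}.
\end{equation}
The numerators $p_\lambda$ are defined in \eqref{num}. They are finite sums of exponentials $e(\ell\cdot z)$ with uniformly bounded integer coefficients, and they do not depend on $\phi$.

\begin{theorem}\label{main1}
The set $\mathcal S$ is finite, and each series \eqref{F} converges to a meromorphic function near $\C^r\times\{u\}$. Every meromorphic function $\phi$ satisfying \eqref{ell} and \eqref{lin} has the decomposition
\begin{equation}\label{maineq}
\phi(z)=\sum_{(X,\nu)\in\mathcal S}\ \sum_{\sigma\in\mathcal B(X)}\ \sum_{n\in\N^\sigma}
\frac{D_n^{X,\nu,\sigma}}{\iota(\sigma)\,(n-1)!}\,\mathcal D_v^{n-1}F_{X,\nu,\sigma}(z,v)\Big|_{v=u}.
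\end{equation}
\end{theorem}

\begin{remark}
Only terms with $\sum_j n_j\le N$ can be non-zero, so \eqref{maineq} is a finite sum. No term has poles outside the given arrangement.
\end{remark}

\begin{remark}
Every term of \eqref{maineq} has linear poles. Hence a solution of \eqref{ell} has a decomposition of this shape if and only if it has linear poles. For $r\ge2$ this is a real condition, even in negative definite index. For example, the entire function $\vartheta(z_1)^2\vartheta(z_2)^2(\wp(z_1)+\wp(z_2))$ starts with a non-zero multiple of $z_1^2+z_2^2$, so its reciprocal does not have linear poles.
\end{remark}

In \cite{BRZ}, the form is recovered from Laurent coefficients at points alone. In several variables this property is governed by the one-dimensional strata, and it does not require $B$ to be negative definite.

\begin{corollary}\label{points}
Suppose that the $\alpha_j$ span $\R^r$.
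\begin{enumerate}
\item If $Q|_{V_X}$ is negative definite for every one-dimensional stratum $X$, then only points occur in \eqref{maineq}.
\item If $Q|_{V_X}$ is positive definite for some one-dimensional stratum $X$, and the pairs $(\alpha_j,a_j)$ are repeated often enough, then there is a $\phi\neq0$ satisfying \eqref{ell} and \eqref{lin} for which all terms of \eqref{maineq} belonging to points vanish.
\end{enumerate}
\end{corollary}

For instance, part (1) applies to $\vartheta(z_1+z_2)^2/(\vartheta(z_1)\vartheta(z_2))^3$, whose index is indefinite. For definite index the numerators have a closed form. Put
\[
\Pi_\sigma(\omega):=(\rho+\Z^r)\cap\Bigl(\omega+\sum_{j\in\sigma}(0,1)\,\alpha_j\Bigr).
\]

\begin{corollary}\label{definite}
For almost every $\omega\in\R^r$, Theorem \ref{main1} holds with
\[
p_\lambda(z)=\begin{dcases}\sum_{\ell\in\Pi_\sigma(\omega)}e(\ell\cdot z)&\text{if $B$ is negative definite},\\
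\sum_{\ell\in\Pi_\sigma(\omega-B\hgt(u))}e((\ell-B\lambda)\cdot z)&\text{if $B$ is positive definite}.\end{dcases}
\]
In the first case only points occur. In the second, $\hgt(u)$ is the minimum point of $f_{\nu-\omega}$ on $\hgt(X)$.
\end{corollary}

Take $r=1$, $B=2m<0$, $\rho=m$, $\varepsilon\in\{0,\frac12\}$, all $\alpha_j=1$, and $\omega$ near $-m-\frac12$. Then \eqref{F} is $-F_{-m,2\varepsilon}(z,v)$ in the notation of \cite{BRZ}, and we recover Theorem 1.1 of that paper.

We next turn to the Fourier coefficients. For $y\in\R^r$ with $\alpha_j\cdot y\notin\hgt(a_j)+\Z$ for all $j$, and $\ell\in\rho+\Z^r$, let
\[
c_{\ell,y}:=\int_{[0,1]^r}\phi(x+y\tau)\,e(-\ell\cdot(x+y\tau))\,dx.
\]
With the bounded integer weights $P$ of Section \ref{Base}, define the partial theta functions
\begin{equation}\label{Theta}
\Theta^{X,\nu,\sigma}_{\ell,y}(v):=\sum_{\substack{\lambda\in\Lambda_X\\ \ell+B\lambda\in[\nu]}}P_{\hgt(X)+\lambda,\sigma,\ell}(y)\;e\bigl(\varepsilon\cdot\lambda-(\ell+B\lambda)\cdot v\bigr)\,q^{-Q(\lambda)-\ell\cdot\lambda}.
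\end{equation}

\begin{theorem}\label{main2}
The series \eqref{Theta} is empty or runs over a coset of a lattice of rank at most $\operatorname{codim}X$. Its weight depends only on the signs of finitely many affine functions of $(\lambda,\ell)$ with rational linear parts. It converges absolutely and uniformly for $v$ near $u$. For $\phi$ as in Theorem \ref{main1},
\[
c_{\ell,y}=\sum_{(X,\nu)\in\mathcal S}\ \sum_{\sigma\in\mathcal B(X)}\ \sum_{n\in\N^\sigma}
\frac{D_n^{X,\nu,\sigma}}{\iota(\sigma)\,(n-1)!}\,\mathcal D_v^{n-1}\Theta^{X,\nu,\sigma}_{\ell,y}(v)\Big|_{v=u}.
\]
\end{theorem}

Several ingredients of the proofs come from elsewhere. Iterated residues indexed by no-broken-circuit bases are due to Szenes \cite{Sz}, and Proposition \ref{finite} is a variant of the residue formulas on tori of Szenes and Vergne \cite{SV}. Our weights are polynomials in the Heaviside functions of Varchenko and Gelfand \cite{VG}. Moving a contour to a chosen center on each flat is the method of Langlands' residue calculus, as in \cite{HO}; see \cite{BV} for a related sum over flats. The main new step is Proposition \ref{key}. When $f_\ell$ has no minimum on a flat, the contour must go to infinity, and the directions on different flats must be compatible for the resulting series to converge. We obtain such directions by following the minimum of $f_\ell$ plus a shrinking quadratic penalty. This curve is familiar from trust region methods in optimization \cite{MS}.

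Section \ref{Prelim} introduces the Laurent coefficients, weights, and base points. Section \ref{Proofs} contains the proofs of the theorems and corollaries.

\section{Preliminaries}\label{Prelim}

\subsection{Strata and Laurent coefficients}
For $1\le j\le N$ and $k\in\Z$ put
\[
h_{j,k}(z):=\alpha_j\cdot z-a_j-k\tau,\qquad H_{j,k}:=\{z\in\T: e(h_{j,k}(z))=1\}.
\]
The real hyperplanes $\hgt(H_{j,k})$ are the \emph{walls}. They form a locally finite $\Z^r$-periodic arrangement. Non-empty intersections of walls, including $\R^r$, are \emph{flats}. A point of a flat $A$ is \emph{regular} if every wall through it contains $A$. If $X$ is a stratum, then $\hgt(X)$ is a flat with direction $V_X$, and the number of strata above one flat is bounded. We use the notation $V_A$, $R_A$, and the word ``bounded'', also for flats.

\begin{lemma}\label{orbits}
The action \eqref{act} preserves boundedness, is free, and has finitely many orbits of bounded pairs.
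\end{lemma}

\begin{proof}
The first claim follows from
\begin{equation}\label{shift}
f_{\ell-B\lambda}(x+\lambda)=f_\ell(x)+\ell\cdot\lambda-Q(\lambda).
\end{equation}
If $\lambda\in\Lambda_X$ fixes a pair, then $\lambda\in V_X$ and $B\lambda\perp V_X$. Thus $\lambda\in R_X\cap R_X^\perp=0$.

Each stratum is a component of some $\bigcap_{j\in\sigma}H_{j,k_j}$ with independent $\alpha_j$, and $\lambda\mapsto(\alpha_j\cdot\lambda)_{j\in\sigma}$ has finite cokernel. So $\Z^r$ has finitely many orbits of strata. For fixed $X$, boundedness prescribes the linear form $\nu$ on $R_X$. The bounded classes $[\nu]$ therefore lie in a coset of the dual of the lattice $(V_X\cap\Z^r)/(R_X\cap\Z^r)$. Since $Q$ is non-degenerate on this lattice, they form finitely many orbits under $V_X\cap\Z^r$. Finally, $R_X\cap\Z^r$ acts trivially, and $\Lambda_X+(R_X\cap\Z^r)$ has finite index in $\Z^r$.
\end{proof}

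Let $J(X)$ be the set of $j$ such that $X\subset H_{j,k}$ for some $k$. We define $\mathcal B(X)$ as the set of $\sigma\subset J(X)$ such that $(\alpha_j)_{j\in\sigma}$ is a basis of $V_X^\perp$ and
\begin{equation}\label{nbc}
\alpha_i\notin\operatorname{span}\{\alpha_j: j\in\sigma,\ j>i\}\qquad\text{for all }i\in J(X)\setminus\sigma.
\end{equation}
Let $(d_j)_{j\in\sigma}$ be the dual basis in $V_X^\perp$, and let $\iota(\sigma)$ be the index of $\sum_{j\in\sigma}\Z\alpha_j$ in $\Z^r\cap V_X^\perp$. For $n\in\N^\sigma$ put
\[
(n-1)!:=\prod_{j\in\sigma}(n_j-1)!,\qquad \mathcal D_v^{n-1}:=\prod_{j\in\sigma}\Bigl(\frac{d_j\cdot\nabla_v}{2\pi i}\Bigr)^{n_j-1}.
\]

Let $u\in\C^r$ represent a point of $X$ whose height $b$ is regular in $\hgt(X)$. Let $x$ run over $T_X:=V_X/(V_X\cap\Z^r)$, with Haar measure of mass one. Let $t_j$ $(j\in\sigma)$ be small and non-zero, with $|t_j|$ much smaller than $|t_i|$ whenever $j>i$. Then $u+x+\sum t_jd_j$ lies on no $H_{i,k}$. Indeed, if $H_{i,k}\supset X$, then $h_{i,k}$ is, modulo $\Z$, a non-zero linear form in $t$ with one dominant term. If $H_{i,k}\not\supset X$, then $H_{i,k}$ misses the compact set $u+T_X$ because $b$ is regular. We may thus define the Laurent coefficients by
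\begin{equation}\label{Laurent}
\int_{T_X}\phi\Bigl(u+x+\sum_{j\in\sigma}t_jd_j\Bigr)e(-\nu\cdot x)\,dx=:\sum_{n\in\Z^\sigma}D_n^{X,\nu,\sigma}\prod_{j\in\sigma}(2\pi it_j)^{-n_j}.
\end{equation}
If all $t_j$ are scaled by $\kappa\to0$, the left side is $O(\kappa^{-N})$. Hence $D_n^{X,\nu,\sigma}=0$ for $\sum n_j>N$.

For a meromorphic function $g$ on $\T$ with poles on the $H_{j,k}$, we similarly put
\[
\Res_{X,\sigma,b}(g):=\frac1{\iota(\sigma)}\int_{T_X}\oint\!\cdots\!\oint g\Bigl(u+x+\sum_{j\in\sigma}t_jd_j\Bigr)\prod_{j\in\sigma}dt_j\;dx.
\]
This is a constant multiple of the integral of $g\,dz_1\cdots dz_r$ over an $r$-cycle. By Cauchy's theorem it depends on $u$ only through the \emph{chamber} of $b$, that is, its connected component in the set of regular points of $\hgt(X)$.

\subsection{Weights}
A \emph{frame} $(A,\sigma)$ is a family of walls $\hgt(H_{j,k_j})$, $j\in\sigma$, with independent $\alpha_j$ and intersection $A$. For $S\subset\sigma$, let $A_S$ be the intersection of the walls with $j\in S$. Thus $A_\emptyset=\R^r$ and $A_\sigma=A$. Fix $x_0\in A$, and put $\chi_j(x):=1$ if $\alpha_j\cdot(x-x_0)<0$ and $\chi_j(x):=0$ if $\alpha_j\cdot(x-x_0)>0$. Write $\chi_S:=\prod_{j\in S}\chi_j$ and $\partial_S:=\prod_{j\in S}\partial/\partial\chi_j$. If $p$ is a multilinear polynomial in the $\chi_j$, then $\partial_Sp$ involves only the $\chi_j$ with $j\notin S$. It is therefore a function on the open orthants which those walls cut out of $A_S$.

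A \emph{system of base points} is a choice of a regular point $b_A$ in every flat $A$. Given one, define the \emph{weight} of a frame recursively by
\begin{equation}\label{rec}
P_{A,\sigma}:=\chi_\sigma-\sum_{S\subsetneq\sigma}\chi_{\sigma\setminus S}(b_{A_S})\,P_{A_S,S}.
\end{equation}
Its values are integers bounded in terms of $r$. Induction on $|\sigma|$ gives
\begin{equation}\label{dual}
(\partial_SP_{A,\sigma})(b_{A_S})=\delta_{S,\sigma}\qquad(S\subset\sigma).
\end{equation}
So the $P_{A_S,S}$ form the basis dual to the functionals $p\mapsto(\partial_Sp)(b_{A_S})$. In particular \eqref{dual} characterizes $P_{A,\sigma}$, and every multilinear $p$ satisfies
\begin{equation}\label{interp}
p=\sum_{S\subset\sigma}(\partial_Sp)(b_{A_S})\,P_{A_S,S}.
\end{equation}
For a fixed frame, let $Z_S\subset A_S$ be the union of the closures of the orthants on which $\partial_SP_{A,\sigma}\ne0$.

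\begin{lemma}\label{cross}
If $S\neq\sigma$, then $b_{A_S}\notin Z_S$. A path in $A_S$ which meets both $Z_S$ and its complement meets $Z_{S\cup\{j\}}$ for some $j\in\sigma\setminus S$. For $y$ on no wall, only finitely many frames have $P_{A,\sigma}(y)\neq0$.
\end{lemma}

\begin{proof}
The first claim is \eqref{dual}. A path as in the second claim contains a boundary point $x$ of $Z_S$ in $A_S$. The function $\partial_SP_{A,\sigma}$ is not constant on the orthants whose closures contain $x$. Hence it differs on two of them which are separated by a single wall $j$. Their common facet contains $x$ and lies in $Z_{S\cup\{j\}}$.

For the last claim, put $\Gamma_0:=\{y\}$. Let $\Gamma_{k+1}$ be the convex hull of $\Gamma_k$ and the base points of all flats meeting $\Gamma_k$. These sets are compact. If $P_{A,\sigma}(y)\ne0$, then the first two claims, applied to segments, show inductively that for each $k\le|\sigma|$ the set $\Gamma_k$ meets some $Z_S$ with $|S|=k$. So $A$ meets $\Gamma_r$.
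\end{proof}

\subsection{Base points}\label{Base}
We fix a positive definite matrix $E$, a number $\delta>0$, and a continuous, non-decreasing, piecewise linear family of symmetric matrices $K_s$, $0\le s\le s^*$, as follows.
\begin{itemize}
\item If $B$ is definite, let $E:=\pm B$, $K_s:=sE$, $\delta:=\frac12$, and $s^*:=2$.
\item Otherwise let $E:=I$. Take a rational $\delta\in(0,1)$ so small that $B+\delta I$ has a negative vector in each of the finitely many $V_A$ in which $B$ has one. Put $K_s:=sI$ for $s\le\delta$. Then raise the diagonal entries one after another, at unit speed, to a positive integer so large that $B+K_{s^*}$ is positive definite.
\end{itemize}
Let $s_A$ be the infimum of the $s$ for which $B+K_s$ is positive definite on $V_A$. We call $A$ \emph{semipositive} if $Q\geq0$ on $V_A$. Then $s_A=0$ for semipositive flats, and $\delta<s_A<s^*$ for all others. For $\xi\in\R^r$ put
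\[
f_{\ell,s}(x):=f_\ell(x)+\tfrac12(x-\xi)\cdot K_s(x-\xi).
\]
For $s>s_A$ this function has a unique minimum point $\gamma_{A,\ell}(s)$ on $A$, which is continuous and piecewise rational in $s$. The minimum value $m_{A,\ell}(s)$ is non-decreasing in $s$.

If $A$ is semipositive, put $A':=A\cap R_A^\perp$. Let $w_{A,\ell}$ be the orthogonal projection of $Bx+\ell$ to $R_A$, which is the same for all $x\in A$. Then
\begin{equation}\label{split}
f_\ell(x'+x'')=f_\ell(x')+w_{A,\ell}\cdot x''\qquad(x'\in A',\ x''\in R_A),
\end{equation}
and $f_\ell$ has a unique minimum point $x_{A,\ell}$ on $A'$. So $(A,\ell)$ is bounded exactly when $A$ is semipositive and $w_{A,\ell}=0$. In that case we put
\[
b_{A,\ell}:=x_{A,\ell}+\pi_A\xi,
\]
where $\pi_A$ is the $E$-orthogonal projection to $V_A$. This point depends on $\ell$ only through $[\ell]$, and \eqref{shift} gives
\begin{equation}\label{equiv}
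b_{A+\lambda,\ell-B\lambda}=b_{A,\ell}+\lambda\qquad(\lambda\in\Z^r\cap R_A^\perp).
\end{equation}
From now on, $C$ denotes varying constants which do not depend on $A$, $\ell$, or $y$.

\begin{lemma}\label{generic}
For almost every $\xi$ there is a $c_0\in(0,1]$ such that $\Phi_\ell(x):=f_\ell(x)+c_0|x|$ has the following properties for all $A$ and $\ell$.
\begin{enumerate}
\item If $(A,\ell)$ is bounded, then $b_{A,\ell}$ is regular and $\Phi_\ell(b_{A,\ell})\le\Phi_\ell(x)+C$ for all $x\in A$.
\item If $(A,\ell)$ is not bounded, then there is an interval $(s_A,s']$ on which $\gamma_{A,\ell}$ meets each wall not containing $A$ only finitely often. As $s\downarrow s_A$, both $m_{A,\ell}(s)$ and $\Phi_\ell(\gamma_{A,\ell}(s))$ tend to $-\infty$.
\end{enumerate}
\end{lemma}

\begin{proof}
There are countably many pairs $(A,\ell)$, and for each we exclude a null set of $\xi$.

(1) The map $\xi\mapsto b_{A,\ell}$ is affine and onto $A$, so $b_{A,\ell}$ is regular for almost all $\xi$. Write $x=x_{A,\ell}+x_1+x_2$ with $x_1\in V_A\cap R_A^\perp$ and $x_2\in R_A$. Then $f_\ell(x)=f_\ell(x_{A,\ell})+Q(x_1)$ and $|x_{A,\ell}|\le|x|+|x_1|$. Also $f_\ell(b_{A,\ell})=f_\ell(x_{A,\ell})+Q(\pi_A\xi)$. Hence
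\[
\Phi_\ell(b_{A,\ell})-\Phi_\ell(x)\le C+|x_1|-Q(x_1).
\]
This is bounded above, since $Q$ is positive definite on $V_A\cap R_A^\perp$.

(2) Choose $s'$ so that $K_s$ is affine on $[s_A,s']$. As $K_{s'}$ is invertible, $\xi\mapsto\gamma_{A,\ell}(s')$ is affine and onto $A$. So we may assume that $\gamma_{A,\ell}(s')$ is regular. The first claim follows because $\gamma_{A,\ell}$ is rational on $(s_A,s']$.

Next, $f_{\ell,s_A}$ is unbounded below on $A$. For $s_A=0$ this is the hypothesis. For $s_A>0$, the form $B+K_{s_A}$ has a vector $d\neq0$ in its radical on $V_A$. On a line in $A$ with direction $d$, the function $f_{\ell,s_A}$ is affine. Its slope is a constant minus $\xi\cdot K_{s_A}d$, which is non-zero for almost all $\xi$. Since $\limsup_{s\downarrow s_A}m_{A,\ell}(s)\le f_{\ell,s_A}(x)$ for every $x\in A$, we get $m_{A,\ell}(s)\to-\infty$.

For $s\ge\delta$ we have $K_s\geq\delta E$, and therefore
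\begin{equation}\label{penalty}
\Phi_\ell\le f_{\ell,s}+C\qquad(s\ge\delta).
\end{equation}
This proves the last claim if $s_A>0$. If $s_A=0$, then $w:=w_{A,\ell}\ne0$ and $E=I$. By \eqref{split}, as $s\downarrow0$,
\[
\gamma_{A,\ell}(s)=-\frac ws+O(1),\qquad f_\ell(\gamma_{A,\ell}(s))=-\frac{|w|^2}s+O(1).
\]
There are finitely many flats modulo $\Z^r$, and the $R_A$ are rational. So all $w_{A,\ell}$ lie in finitely many cosets of discrete subgroups of $\R^r$. It suffices to take $c_0$ smaller than the least non-zero $|w_{A,\ell}|$.
\end{proof}

We fix such a $\xi$. For $(X,\nu)\in\mathcal S$, we let $u\in\C^r$ represent a point of $X$ of height $b_{\hgt(X),\nu}$. This is the point used in \eqref{Laurent} and in the theorems.

For a frame $(A,\sigma)$, let $P_{A,\sigma,\ell}$ be the weight \eqref{rec} formed with the following base points. If $(A_S,\ell)$ is bounded we use $b_{A_S,\ell}$. Otherwise we use $\gamma_{A_S,\ell}(s)$ with $s$ sufficiently close to $s_{A_S}$. By Lemma \ref{generic}\,(2), the result does not depend on these $s$.

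\begin{lemma}\label{poly}
For fixed $(A,\sigma)$ and $y$, the value $P_{A+\lambda,\sigma,\ell}(y)$ depends only on the signs of finitely many affine functions of $(\lambda,\ell)$ with rational linear parts.
\end{lemma}

\begin{proof}
By \eqref{rec}, it suffices to consider the $\chi_j$ of the translated frame at $y$ and at the base points. The claim is clear at $y$. For semipositive $A_S$, the vectors $w_{A_S+\lambda,\ell}$ and $x_{A_S+\lambda,\ell}$ are affine in $(\lambda,\ell)$ with rational linear parts. This covers the test for boundedness and the bounded case.

Each $s_{A_S}$ is rational. Indeed, it equals $0$ or $1$, or else it is the zero of $\det((B+K_s)|_{V_{A_S}})$ on an interval where only one entry of $K_s$ varies, and there the determinant is affine in $s$ with rational coefficients. Just to the right of $s_{A_S}$ the determinant is positive. By Cramer's rule, its product with $\alpha_j\cdot(\gamma_{A_S+\lambda,\ell}(s)-x_0-\lambda)$ is a polynomial in $s-s_{A_S}$ whose coefficients are affine in $(\lambda,\ell)$ with rational linear parts. The first non-zero coefficient determines $\chi_j$.
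\end{proof}

\section{Proofs of the main results}\label{Proofs}

We start with a finite residue formula which is valid for any base points.

\begin{proposition}\label{finite}
Let $g$ be meromorphic on $\T$ and satisfy \eqref{lin}, and let $y$ lie on no wall. For every system of base points,
\[
\int_{[0,1]^r}g(x+y\tau)\,dx=\sum_X\sum_{\sigma\in\mathcal B(X)}P_{\hgt(X),\sigma}(y)\,\Res_{X,\sigma,b_{\hgt(X)}}(g).
\]
\end{proposition}

\begin{proof}
By Lemma \ref{cross}, some open ball $\Omega$ contains $y$ and all $b_A$ for which some $P_{A,\sigma}(y)\ne0$. Let $\mathcal H$ be the finite family of those $h_{j,k}$ whose walls meet $\Omega$. Then $G:=g\prod_{h\in\mathcal H}(e(h)-1)$ is holomorphic on $\hgt^{-1}(\Omega)$. It is therefore a locally uniform limit of Laurent polynomials in $e(z_1),\dots,e(z_r)$, and we may assume that $G$ is such a polynomial. If a stratum has a non-zero weight, then every $H_{j,k}$ containing it belongs to $\mathcal H$. So we may work with the finite arrangement $\mathcal H$.

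We perturb this arrangement. Let $\kappa>0$ be small. For $h=h_{j,k}\in\mathcal H$ take $\beta_h$ with $|\beta_h|=\kappa^j$, and let $t_h$ be the small solution of $e(t_h)=1+\beta_h$. Put
\[
g_\beta:=\frac{G}{\prod_{h\in\mathcal H}(e(h)-1-\beta_h)}.
\]
Call $S\subset\mathcal H$ independent if its linear parts are independent. Such an $S$ determines a frame. Write $P_S$, $b_S$, and $d_h$ for its weight, base point, and dual basis. Let
\[
Y_S:=\{z\in\T:\ \hgt(z)=b_S,\ e(h(z))=1\text{ for }h\in S\}+\sum_{h\in S}t_hd_h.
\]
This is a union of $\iota(S)$ compact tori, one for each component $X$ of the intersection defined by $S$.

Let $h'=h_{i,k}\notin S$, and consider the torus belonging to $X$. If $X\not\subset H_{i,k}$, then $|e(h')-1|$ is bounded below on it as $\kappa\to0$. If $X\subset H_{i,k}$, then
\begin{equation}\label{size}
|e(h')-1|\asymp\kappa^{j_0},
\end{equation}
where $j_0\neq i$ is the least index occurring in the expansion of $\alpha_i$ in the linear parts of $S$. In both cases $e(h')-1-\beta_{h'}$ has no zero on $Y_S$. So, for any fraction $g'$ with the same denominator as $g_\beta$, we may define $M_S(g')$ as the mean of $g'\prod_{h\in S}(e(h-t_h)-1)$ over $Y_S$. We claim that, for almost all $\beta$,
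\begin{equation}\label{pert}
\int_{[0,1]^r}g_\beta(x+y\tau)\,dx=\sum_{S\text{ independent}}P_S(y)\,M_S(g_\beta).
\end{equation}

Suppose that the functions $e(h)-1-\beta_h$ in a dependent subfamily have a common zero. Then a non-trivial monomial in the $1+\beta_h$ takes a prescribed value, which happens only on a null set of $\beta$. For all other $\beta$, the Nullstellensatz shows that each dependent subfamily generates the unit ideal. Applying this repeatedly, we write $g_\beta$ as a sum of fractions
\[
g'=\frac{G'}{\prod_{h\in\sigma}(e(h-t_h)-1)}
\]
with $\sigma$ independent and $G'$ a Laurent polynomial. It suffices to prove \eqref{pert} for $g'$. We have $M_S(g')=0$ unless $S\subset\sigma$. Insert the geometric series
\[
\frac1{e(h-t_h)-1}=\sum_{n\in\Z}(\chi_h-\mathbf 1_{n\ge0})\,e(n(h-t_h)).
\]
The constant term in $z$ of the resulting expansion of $g'$ is a multilinear polynomial $p$ in the $\chi_h$, and the left side of \eqref{pert} is $p(y)$. For $\mu\in\Z^r$, the mean of $e(\mu\cdot z)$ over $Y_S$ is the constant term of $e(\mu\cdot z)\prod_{h\in S}\sum_{n\in\Z}e(n(h-t_h))$. Hence $M_S(g')=(\partial_Sp)(b_S)$, and \eqref{pert} follows from \eqref{interp}.

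Now average \eqref{pert} over the circles $|\beta_h|=\kappa^j$. The mean of $1/(w-\beta)$ over a circle centered at $\beta=0$ is $1/w$ if $w$ lies outside the circle, and $0$ if it lies inside. So the left side becomes the integral of $g$. On the right, fix $S$ and a component $X$, and first average over the $\beta_{h'}$ with $h'\notin S$. By \eqref{size}, the result is zero if some $H_{i,k}\supset X$ outside $S$ has $j_0>i$, that is, if \eqref{nbc} fails. Otherwise the averaging sets these $\beta_{h'}$ equal to zero. What remains is the mean of
\[
G\prod_{h\in S}(1+\beta_h)^{-1}\prod_{h'\notin S}(e(h')-1)^{-1}.
\]
For $h\in S$ we have $e(h)=e(t_h)$ on $Y_S$, and
\[
\frac{d\beta_h}{2\pi i\,\beta_h(1+\beta_h)}=\frac{dt_h}{e(t_h)-1}.
\]
Each torus has mass $1/\iota(S)$ in $Y_S$. So the remaining average is $\Res_{X,S,b_S}(g)$.
\end{proof}

We next control the support of the weights. Call a system of base points \emph{deep} for $(\ell,y)$ if $b_A=b_{A,\ell}$ whenever $(A,\ell)$ is bounded, while for all other flats $b_A=\gamma_{A,\ell}(s)$ for some $s$ with
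\[
m_{A,\ell}(s)\le f_\ell(y)\qquad\text{and}\qquad\Phi_\ell(b_A)\le f_\ell(y).
\]

\begin{proposition}\label{key}
Let $(A,\sigma)$ be a frame, let $(A,\ell)$ be bounded, and let $y$ lie on no wall of the frame. If $P_{A,\sigma}(y)\neq0$ for some system which is deep for $(\ell,y)$, then
\begin{equation}\label{keyeq}
f_\ell(b_{A,\ell})+c_0|b_{A,\ell}|\le f_\ell(y)+C(1+|y|^2).
\end{equation}
In particular, \eqref{keyeq} holds if $P_{A,\sigma,\ell}(y)\ne0$.
\end{proposition}

\begin{proof}
Put $U:=f_{\ell,s^*}(y)$, so that $f_\ell(y)\le U\le f_\ell(y)+C(1+|y|^2)$. Abbreviate $\gamma_S:=\gamma_{A_S,\ell}$ and $m_S:=m_{A_S,\ell}$. We use Lemma \ref{cross} three times.

First choose $S$ maximal such that $Z_S$ contains a point $x$ with $f_{\ell,s^*}(x)\le U$. This is possible because $y\in Z_\emptyset$. By convexity, $f_{\ell,s^*}\le U$ on the segment from $x$ to $\gamma_S(s^*)$. By maximality this segment cannot leave $Z_S$. Thus $\gamma_S(s^*)\in Z_S$ and $m_S(s^*)\le U$.

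Second, consider the intervals
\[
I_S:=\{s\in[\delta,s^*]:\ s>s_{A_S},\ m_S(s)\le U\}.
\]
By the first step, we may choose a new $S$ which is maximal such that $\gamma_S(I_S)$ meets $Z_S$. Suppose that $\gamma_S(s)\in Z_{S\cup\{j\}}$ for some $s\in I_S$ and $j\notin S$. The minimum point on $A_S$ then lies in $A_{S\cup\{j\}}$, so it is also the minimum point on that flat. This gives $\gamma_{S\cup\{j\}}(s)=\gamma_S(s)$ and $s\in I_{S\cup\{j\}}$, contrary to maximality. Hence $\gamma_S(I_S)\subset Z_S$. If $A_S$ were not semipositive, then $S\ne\sigma$, and deepness would give $b_{A_S}\in\gamma_S(I_S)\subset Z_S$. This is impossible. So $A_S$ is semipositive, and by \eqref{penalty} the set $Z_S$ contains a point $x$ with $\Phi_\ell(x)\le U+C$.

Third, $\Phi_\ell$ is convex on $A_S$. We have $\Phi_\ell(b_{A_S})\le U+C$, by Lemma \ref{generic}\,(1) if $(A_S,\ell)$ is bounded and by deepness if it is not. If $S\neq\sigma$, the segment from $x$ to $b_{A_S}$ meets some $Z_{S\cup\{j\}}$, and $\Phi_\ell\le U+C$ at that point. The flat $A_{S\cup\{j\}}$ is again semipositive, so we can repeat the argument. After at most $r$ steps we reach $S=\sigma$, which gives \eqref{keyeq}.

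Finally, by Lemma \ref{generic}\,(2), $P_{A,\sigma,\ell}$ is the weight of $(A,\sigma)$ for some deep system.
\end{proof}

We can now construct the numerators in \eqref{F}. Fix $(X,\nu)\in\mathcal S$ and $\sigma\in\mathcal B(X)$. With $A:=\hgt(X)$ and $\alpha_S:=\sum_{j\in S}\alpha_j$, define
\begin{equation}\label{num}
p_\lambda(z):=\sum_{\ell\in[\nu-B\lambda]}p_{\lambda,\ell}\,e(\ell\cdot z),\qquad
p_{\lambda,\ell}:=\sum_{S\subset\sigma}(-1)^{|\sigma\setminus S|}P_{A+\lambda,\sigma,\ell-\alpha_S}.
\end{equation}

\begin{lemma}\label{kernel}
Each $p_{\lambda,\ell}$ is a constant integer, and for fixed $\lambda$ only finitely many are non-zero. The series \eqref{F} converges to a meromorphic function near $\C^r\times\{u\}$. If $y=\hgt(z)$ lies on no wall and $v$ is close to $u$, then
\begin{equation}\label{FFourier}
F_{X,\nu,\sigma}(z,v)=\sum_{\ell\in\rho+\Z^r}\Theta^{X,\nu,\sigma}_{\ell,y}(v)\,e(\ell\cdot z),
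\end{equation}
where the double series over $(\lambda,\ell)$ converges absolutely and uniformly in $v$.
\end{lemma}

\begin{proof}
Let $j\in\sigma$. The conditions \eqref{dual} with $j\in S$ determine $\partial_{\{j\}}P_{A+\lambda,\sigma,\ell}$. They involve only flats inside the $j$-th wall of the frame. Replacing $\ell$ by $\ell-\alpha_j$ changes $f_\ell$ by a constant on that wall, so it does not move their base points. Hence $\partial_{\{j\}}p_{\lambda,\ell}=0$ for all $j$, and $p_{\lambda,\ell}$ is constant.

By \eqref{equiv}, the base point of $A+\lambda$ is $b:=\hgt(u)+\lambda$ for all $\ell\in[\nu-B\lambda]$. If $p_{\lambda,\ell}\ne0$, then at every $y$ off the walls some term in its definition is non-zero. By \eqref{keyeq}, $\ell\cdot(b-y)$ is then bounded above in terms of $\lambda$ for all such $y$ with $|y-b|\le1$. This bounds $|\ell|$.

Now fix $y$ on no wall, and let $\kappa\in(0,c_0)$ be less than its distance to the walls. The weights do not change if we replace $y$ by $y-\kappa\ell/|\ell|$ (for $\ell\neq0$). So \eqref{keyeq} shows that $P_{A+\lambda,\sigma,\ell}(y)\ne0$ implies
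\[
f_\ell(y)-f_\ell(\hgt(u)+\lambda)\ge\kappa(|\lambda|+|\ell|)-O_y(1).
\]
Apart from its weight, the term $(\lambda,\ell)$ on the right of \eqref{FFourier} has absolute value
\[
|q|^{\,f_\ell(y)-f_\ell(\hgt(v)+\lambda)+Q(\hgt(v))-Q(y)}.
\]
For $v$ close to $u$, the term is therefore $O_y\bigl(|q|^{\kappa(|\lambda|+|\ell|)/2}\bigr)$. This proves the convergence of the double series. Multiplying its sum over $\ell$ by the denominator in \eqref{F} and using \eqref{num}, we see that this sum is the $\lambda$-th term of \eqref{F}. This proves \eqref{FFourier}.

Finally, let $\Delta\subset\R^r$ be an arbitrarily large simplex whose vertices lie on no wall. Multiply \eqref{F} by the finitely many factors $e(\alpha_j\cdot(z-v)-k\tau)-1$, with $j\in\sigma$ and $k\in\Z$, which vanish somewhere above $\Delta$ when $v=u$. For $v$ near $u$, all terms become holomorphic above $\Delta$, and their absolute values are $\Z^r$-periodic in $z$. Above the vertices they decay exponentially in $|\lambda|$. By the three lines theorem, the same bound holds above all of $\Delta$.
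\end{proof}

We also need a bound for the residues. Write $\phi_\ell(z):=\phi(z)e(-\ell\cdot z)$, which is a function on $\T$.

\begin{lemma}\label{growth}
For every $\kappa>0$ there is a $C_\kappa$ such that, for all $X$, $\sigma$, $\ell$, and regular $b\in\hgt(X)$,
\[
|\Res_{X,\sigma,b}(\phi_\ell)|\le C_\kappa\,|q|^{-f_\ell(b)-\kappa(|b|+|\ell|)}.
\]
\end{lemma}

\begin{proof}
Let $\kappa'\in(0,1)$. Only finitely many chambers of flats meet $[0,1]^r$. In each of these intersections choose a finite $\kappa'$-dense set. For each chosen point and each $(X,\sigma)$ above its flat, fix a cycle defining the residue whose heights are within $\kappa'$ of that point. By periodicity, every $\Res_{X,\sigma,b}$ can be computed on a $\Z^r\tau$-translate of one of these finitely many cycles, with heights within $2\kappa'$ of $b$.

By \eqref{ell}, the function $|\phi(v)|\,|q|^{Q(\hgt(v))}$ is invariant under $\Z^r\tau+\Z^r$. It is thus bounded on all the translates, and there $\phi_\ell(v)=O_{\kappa'}(|q|^{-f_\ell(\hgt(v))})$. Since $f_\ell(\hgt(v))\le f_\ell(b)+C\kappa'(1+|b|+|\ell|)$, the lemma follows for small $\kappa'$.
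\end{proof}

\begin{proof}[Proof of Theorem \ref{main2}]
The lattice $\{\lambda\in\Lambda_X:B\lambda\perp V_X\}$ meets $V_X$ only in $0$, so its rank is at most $\operatorname{codim}X$. The claims on the weights and on convergence are contained in Lemmas \ref{poly} and \ref{kernel}.

Fix $\ell$ and $y$, and list the flats $A$ for which $(A,\ell)$ is not bounded as $A^{(1)},A^{(2)},\dots$. By Lemma \ref{generic}\,(2) and Lemma \ref{growth} with $\kappa=c_0/2$, the residues above such a flat tend to zero along the regular points of $\gamma_{A,\ell}$ as $s\downarrow s_A$. So for each $k\in\N$ we can choose a deep system with two further properties. The parameter of the base point of $A^{(i)}$ is within $1/k$ of $s_{A^{(i)}}$, and the residues above $A^{(i)}$ have total absolute value at most $2^{-i}/k$.

Apply Proposition \ref{finite} to $\phi_\ell$ with this system. The weights are bounded, so the flats $A^{(i)}$ together contribute $O(1/k)$. By Proposition \ref{key} and Lemma \ref{growth}, any other flat $A$ contributes $O_{\ell,y}(|q|^{c_0|b_{A,\ell}|/2})$, uniformly in $k$. These bounds are summable, because only $O(R^r)$ flats meet a ball of radius $R\geq1$. For large $k$, the weight of any given frame is $P_{A,\sigma,\ell}$. Dominated convergence now gives
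\begin{equation}\label{limit}
c_{\ell,y}=\sum_{\substack{X'\\ (X',[\ell])\text{ bounded}}}\ \sum_{\sigma\in\mathcal B(X')}P_{\hgt(X'),\sigma,\ell}(y)\,\Res_{X',\sigma,b_{\hgt(X'),\ell}}(\phi_\ell).
\end{equation}

By Lemma \ref{orbits}, each $X'$ in this sum is uniquely $X+\lambda\tau$ with $(X,\nu)\in\mathcal S$, $\lambda\in\Lambda_X$, and $\ell+B\lambda\in[\nu]$. We have $\mathcal B(X')=\mathcal B(X)$, and by \eqref{equiv} the base point is $\hgt(u)+\lambda$. By \eqref{ell},
\[
\phi_\ell(v+\lambda\tau)=\phi(v)\,\psi(v),\qquad\psi(v):=e\bigl(\varepsilon\cdot\lambda-(\ell+B\lambda)\cdot v\bigr)\,q^{-Q(\lambda)-\ell\cdot\lambda}.
\]
Moreover $\psi(v+x)=e(-\nu\cdot x)\psi(v)$ for $x\in V_X$. Combining \eqref{Laurent} with the Taylor expansion of $\psi$ at $u$, we find that the residue in \eqref{limit} equals
\[
\sum_{n\in\N^\sigma}\frac{D_n^{X,\nu,\sigma}}{\iota(\sigma)\,(n-1)!}\,\mathcal D_v^{n-1}\psi(v)\Big|_{v=u}.
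\]
The series \eqref{Theta} may be differentiated termwise, so summing over $\lambda$ proves the theorem.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main1}]
Finiteness and convergence are given by Lemmas \ref{orbits} and \ref{kernel}. If $y=\hgt(z)$ lies on no wall, then $\phi(z)=\sum_\ell c_{\ell,y}\,e(\ell\cdot z)$. Insert Theorem \ref{main2} and apply \eqref{FFourier}, which may be differentiated termwise in $v$. This proves \eqref{maineq} on a dense open set. Both sides are meromorphic, so it holds everywhere.
\end{proof}

\begin{proof}[Proof of Corollary \ref{points}]
(1) Since the $\alpha_j$ span $\R^r$, every stratum of positive dimension contains a one-dimensional stratum. So $Q$ takes a negative value on its direction, and it belongs to no bounded pair.

(2) Choose $\sigma\subset J(X)$ such that $(\alpha_j)_{j\in\sigma}$ is a basis of $V_X^\perp$. For large $k$, the matrix $B':=B+k\sum_{j\in\sigma}\alpha_j\alpha_j^T$ is positive definite. For any $\rho'\in\R^r$ and $\varepsilon'\in\C^r$, the series
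\[
\theta(z):=\sum_{\lambda\in\Z^r}e\bigl(\varepsilon'\cdot\lambda+(\rho'-B'\lambda)\cdot z\bigr)\,q^{\frac12\lambda\cdot B'\lambda-\rho'\cdot\lambda}
\]
is a non-zero entire solution of \eqref{ell} with data $B',\rho',\varepsilon'$. For suitable $\rho'$ and $\varepsilon'$, the function $\phi:=\theta/\prod_{j\in\sigma}\vartheta(\alpha_j\cdot z-a_j)^k$ satisfies \eqref{ell} with the given data. Let $0\ne d\in V_X$. Near any point, the product of $\phi$ with a polynomial is a holomorphic function divided by a function which is constant in the direction $d$. It is therefore the derivative in the direction $d$ of a function of the same kind, and its integral over any small $r$-cycle avoiding the poles is zero. Hence all coefficients $D_n$ with $n\in\N^r$ at zero-dimensional strata vanish.
\end{proof}

\begin{proof}[Proof of Corollary \ref{definite}]
Take $\xi:=E^{-1}\omega$. Let $(A,\sigma)$ be a frame with $(A,\ell)$ bounded, and put $b:=b_{A,\ell}$. If $B$ is negative definite, then $A=\{b\}$, and we write $\ell-\omega=\sum_{j\in\sigma}\mu_j\alpha_j$. If $B$ is positive definite, then the base point of every flat is the minimum point of $f_{\ell-\omega}$ on it. In that case we can write $Bb+\ell-\omega=\sum_{j\in\sigma}\mu_j\alpha_j$. For almost all $\omega$, no $\mu_j$ is an integer. We claim that $P_{A,\sigma,\ell}$ equals
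\[
P:=\prod_{j\in\sigma}(\chi_j-\mathbf 1_{\mu_j>0}).
\]
Clearly $\partial_\sigma P=1$. If $x\in A_S$ and $\partial_SP(x)\neq0$, then
\begin{equation}\label{half}
\sum_{j\in\sigma}\mu_j\,\alpha_j\cdot(x-b)\ge0.
\end{equation}
By \eqref{dual}, it suffices to show that \eqref{half} fails at the base point of $A_S$ whenever $S\ne\sigma$.

If $B$ is negative definite, then $s_{A_S}=1$ and
\[
\gamma_{A_S,\ell}(s)=-\frac{\pi_{A_S}E^{-1}(\ell-\omega)}{s-1}+O(1).
\]
The numerator is non-zero because the $\mu_j$ are. So $(\ell-\omega)\cdot\gamma_{A_S,\ell}(s)\to-\infty$ as $s\downarrow1$, and \eqref{half} fails. If $B$ is positive definite, then \eqref{half} and convexity give $f_{\ell-\omega}(x)\ge f_{\ell-\omega}(b)$. But $b_{A_S,\ell}$ is the unique minimum point of $f_{\ell-\omega}$ on $A_S$, and it differs from $b$ because it is regular. This proves the claim.

Replacing $\ell$ by $\ell-\alpha_j$ lowers $\mu_j$ by one and leaves the other $\mu_i$ unchanged. Applying the claim to the frames in \eqref{num}, where $b=\hgt(u)+\lambda$, we get
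\[
p_{\lambda,\ell}=\prod_{j\in\sigma}(\mathbf 1_{\mu_j>0}-\mathbf 1_{\mu_j>1})=\prod_{j\in\sigma}\mathbf 1_{0<\mu_j<1}.
\]
This gives both formulas.
\end{proof}

\begin{thebibliography}{99}
\bibitem{BV} A. Boysal and M. Vergne, \emph{Multiple Bernoulli series, an Euler--MacLaurin formula, and wall crossings}, arXiv:1008.0263.
\bibitem{BCR} K. Bringmann, T. Creutzig, and L. Rolen, \emph{Negative index Jacobi forms and quantum modular forms}, arXiv:1401.7189.
\bibitem{BKMN} K. Bringmann, J. Kaszian, A. Milas, and C. Nazaroglu, \emph{Integral representations of rank two false theta functions and their modularity properties}, arXiv:2101.02902.
\bibitem{BKMZ} K. Bringmann, J. Kaszian, A. Milas, and S. Zwegers, \emph{Rank two false theta functions and Jacobi forms of negative definite matrix index}, arXiv:1902.10554.
\bibitem{BRZ} K. Bringmann, L. Rolen, and S. Zwegers, \emph{On the Fourier coefficients of negative index meromorphic Jacobi forms}, arXiv:1501.04476.
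\bibitem{CM} A. Chattopadhyaya and J. Manschot, \emph{Iterated integrals for generalized Appell functions}, arXiv:2609.26438.
\bibitem{DMZ} A. Dabholkar, S. Murthy, and D. Zagier, \emph{Quantum black holes, wall crossing, and mock modular forms}, arXiv:1208.4074.
\bibitem{EZ} M. Eichler and D. Zagier, \emph{The theory of Jacobi forms}, Progress in Mathematics 55, Birkh\"auser, 1985.
\bibitem{HO} G. Heckman and E. Opdam, \emph{Yang's system of particles and Hecke algebras}, Ann. of Math. 145 (1997).
\bibitem{MvI} A. Milas and J.-W. M. van Ittersum, \emph{Quasimodularity of $q$-series associated to root lattices}, arXiv:2610.40034.
\bibitem{MS} J. Mor\'e and D. Sorensen, \emph{Computing a trust region step}, SIAM J. Sci. Statist. Comput. 4 (1983).
\bibitem{Ol} R. Olivetto, \emph{On the Fourier coefficients of meromorphic Jacobi forms}, arXiv:1210.7926.
\bibitem{PP} Y. Pan and W. Peelaers, \emph{The exact Schur index in closed form}, arXiv:2112.09705.
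\bibitem{Sz} A. Szenes, \emph{Iterated residues and multiple Bernoulli polynomials}, arXiv:hep-th/9707114.
\bibitem{SV} A. Szenes and M. Vergne, \emph{Residue formulae for vector partitions and Euler--MacLaurin sums}, arXiv:math/0202253.
\bibitem{VG} A. Varchenko and I. Gelfand, \emph{Heaviside functions of a configuration of hyperplanes}, Funct. Anal. Appl. 21 (1987).
\bibitem{Zw} S. Zwegers, \emph{Mock theta functions}, Ph.D. thesis, Utrecht University, 2002, arXiv:0807.4834.
\end{thebibliography}

\end{document}
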